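\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\newcommand{\rev}[1]{{#1}^{\mathit{R}}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ranking bracelets is equivalent to computing\\ text-to-pattern Hamming distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Bracelets} are strings considered up to rotation and reversal.
The best known algorithm for the lexicographic rank of a bracelet of length $n$
over $k$ characters is due to Adamson, Deligkas, Gusev, and Potapov [CPM '21] and takes $O(k^2n^4)$ time,
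whereas the same problem without reversal can be solved in near-linear time.
We show that ranking bracelets is equivalent, up to polylogarithmic factors,
to computing text-to-pattern Hamming distances over an integer alphabet.
In one direction, this gives a deterministic ranking algorithm
running in $O(n^{3/2}\,\mathrm{polylog}(nk))$ time.
In the other, a near-linear ranking algorithm, even for binary bracelets,
would compute all text-to-pattern Hamming distances in near-linear time.
We also reduce the time for unranking bracelets
from $O(k^2n^5\log k)$ to $O(n^2\,\mathrm{polylog}(nk))$.
\end{abstract}

\section{Introduction}

A \emph{bracelet} is a circular string that may be read from any position and in either direction.
It is represented by the lexicographically smallest of these readings.
If only one direction is allowed, one obtains a \emph{necklace}.
Both are standard objects of combinatorial generation
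(see~\cite{Sawada01,SW17,ADGP21} and the references there).

Two basic tasks for an ordered family are \emph{ranking},
which asks for the position of a given object,
and \emph{unranking}, which asks for the object at a given position.
There are at least $k^n/2n$ bracelets of length $n$ over $k$ characters,
so neither task can be solved efficiently by listing them.
For necklaces and Lyndon words, polynomial-time algorithms were found
by Kociumaka et al.~\cite{KRR16} and by Kopparty et al.~\cite{KKS16}.
Recently, Zambonin et al.~\cite{ZCMP26} obtained $\tO(n)$ time for ranking
and $\tO(n^2)$ time for unranking,
where $\tO$ hides factors polynomial in $\log(nk)$.

Ranking bracelets was posed as an open problem by Sawada and Williams~\cite{SW17}.
Adamson et al.~\cite{ADGP21} gave the first polynomial bounds,
$O(k^2n^4)$ for ranking and $O(k^2n^5\log k)$ for unranking,
and to our knowledge the dependence on $n$ has not been improved since.
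The difficulty is that a circular string has to be compared with the query string
in both directions at once.
A left-to-right scan needs about $n$ states for each direction, and so about $n^2$ states for both.
This leaves a gap of $n^3$ between necklaces and bracelets,
and raises the question of how much of the gap is really caused by reversal.

We answer this question in terms of a classical problem of string matching.
Let $H(n)$ be the time needed to compute the Hamming distances between a pattern
and all substrings of the same length of a text,
where both strings have length $O(n)$ and are over an integer alphabet.
We give an algorithm that ranks bracelets in $\tO(H(n))$ time,
which is deterministic $\tO(n^{3/2})$ time by Abrahamson's algorithm~\cite{Abr87}.
The algorithm rests on a unique decomposition of the circular strings to be counted,
in which the two directions are synchronized at prefix palindromes of the query string.
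By periodicity these palindromes fall into $O(\log n)$ groups,
and so $O(\log n)$ states suffice.
The same decomposition gives $\tO(n^2)$-time unranking,
which matches the bound of~\cite{ZCMP26} for necklaces up to polylogarithmic factors.

We also prove the converse.
All text-to-pattern Hamming distances can be recovered in $\tO(n)$ time
from the ranks of four \emph{binary} strings of length $O(n\log n\log\log n)$.
Hence, for every $\theta\geq 1$, bracelets can be ranked in $\tO(n^\theta)$ time
if and only if text-to-pattern Hamming distances can be computed in $\tO(n^\theta)$ time.

Our algorithms work for every alphabet size $k\geq 2$.
A rank may have $\Theta(n\log k)$ bits,
and all our bounds include the cost of arithmetic on such numbers.

\subsection*{Related Work}

Adamson et al.~\cite{ADGP21} express the rank of a bracelet through three counts:
necklaces, palindromic necklaces, and bracelets whose two necklaces enclose the query string.
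We use a different route.
The factorization into blocks for a single direction (Lemma~\ref{lem:cuts})
is in essence the one behind necklace ranking~\cite{KRR16,KKS16},
and Zambonin et al.~\cite{ZCMP26} speed up necklace ranking
by extracting coefficients of a rational generating function.
We also end with such an extraction, for which we use the method of Bostan and Mori~\cite{BM21}.

The division of prefix or suffix palindromes into $O(\log n)$ arithmetic progressions
is well known~\cite{ABG95,Mat09}.
Matsubara et al.~\cite{Mat09} and Funakoshi et al.~\cite{Fun19}
process a whole progression at once, using that all of its members but the longest
are continued by the same characters.
We use this property to merge states.

For text-to-pattern Hamming distances, Chan et al.~\cite{CJVX23}
proved an equivalence with a variant of 3SUM.
Labib et al.~\cite{LUW19} proved equivalences with less-than matching and many other score functions,
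and the bitwise reduction from comparisons to equalities in Lemma~\ref{lem:computeL}
is standard in that line of work.
A recent preprint~\cite{Ham26} announces $H(n)=O(n^{3/2-\epsilon})$ for a constant $\epsilon>0$.
Our proofs do not depend on it,
but by Theorem~\ref{theo:rank} any such bound carries over to ranking bracelets.

\section{Preliminaries}

\subsection{String Notations}

Let $\Sigma=\{0,\ldots,k-1\}$ with $k\geq 2$, and let $n\geq 2$.
Positions in a string $u$ are numbered from $0$ to $|u|-1$.
We write $u[i..j)=u[i]\cdots u[j-1]$ and $u[i..)=u[i..|u|)$.
The empty string is $\varepsilon$, the reversal of $u$ is $\rev{u}$,
and $u$ is a \emph{palindrome} if $u=\rev{u}$.
The strings $u[i..)\,u[0..i)$ are the \emph{rotations} of $u$.
A \emph{border} of $u$ is a proper prefix, possibly empty, that is also a suffix.
A positive integer $d$ is a \emph{period} of $u$ if $u[i]=u[i+d]$ whenever both sides are defined.
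We use the same notation for \emph{bi-infinite} strings $x\colon\Z\to\Sigma$.

We write $u\prec v$ if there is $i<\min\{|u|,|v|\}$ with $u[0..i)=v[0..i)$ and $u[i]<v[i]$.
For strings of equal length this is the strict lexicographic order.
In general, $u\prec v$, or $v\prec u$, or one string is a prefix of the other.
After $\tO(n)$-time preprocessing of strings of total length $O(n)$,
one \emph{longest common extension} (\emph{LCE}) query decides $\prec$
for any two of their substrings in $O(1)$ time~\cite{Gus97}.

For a statement $S$, $[S]$ is $1$ if $S$ holds and $0$ otherwise.

\subsection{Computing Hamming Distances and Coefficients}

An instance of \emph{size $n$} of the \emph{text-to-pattern Hamming distances} (\emph{HD}) problem
is a pattern $\alpha$ of length at most $n$ and a text $\beta$ of length at most $3n$,
both over $\{0,\ldots,4n-1\}$.
The task is to compute $|\{i:\alpha[i]\neq\beta[i+\delta]\}|$ for all $0\leq\delta\leq|\beta|-|\alpha|$.
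Let $H(n)\geq n$ be the running time of an algorithm for this problem.
Deterministic time $\tO(n^{3/2})$ is achievable~\cite{Abr87}.

The \emph{equality convolution} of two arrays $\alpha,\beta$ of length at most $n$
gives, for every $s$, the number of pairs $(p,j)$ with $p+j=s$ and $\alpha[p]=\beta[j]$.
After renaming the entries, it is obtained from one HD instance of size $n$:
reverse one array, and pad the other on both sides with a fresh character.
We can exclude any chosen entries from the count
by replacing them with a fresh character, a different one for each array.

The next lemma is the method of Bostan and Mori~\cite{BM21} with truncation.
We include its bit complexity analysis.

\begin{lemma}\label{lem:coef}
Let $d\geq1$, and let $F,Q\in\Z[z]$ have degree at most $d$, with $Q(0)=1$.
Suppose that in each of them the absolute values of the coefficients sum to at most $2^b$, where $b\geq2$.
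Then the coefficient of $z^d$ in $F/Q$ can be computed in $O(db\,\mathrm{polylog}(db))$ time.
\end{lemma}

\begin{proof}
Write $Q(z)Q(-z)=Q_1(z^2)$ and $F(z)Q(-z)=F_0(z^2)+zF_1(z^2)$.
The required number is the coefficient of $z^{\lfloor d/2\rfloor}$ in $F_{d\bmod 2}/Q_1$.
We discard the terms of degree above $\lfloor d/2\rfloor$ and repeat until the index is $0$.
After $i$ rounds, each polynomial has at most $d/2^i+1$ coefficients,
and their absolute values sum to at most $2^{2^ib}$.
By Kronecker substitution, each of the $O(\log d)$ rounds
takes two multiplications of $O(db)$-bit integers.
\end{proof}

\subsection{Our Problems}

A string $y\in\Sigma^n$ is a \emph{bracelet} if no rotation of $y$ or of $\rev{y}$ is smaller than $y$.
Each orbit of the dihedral group of order $2n$ on $\Sigma^n$ contains exactly one bracelet.
By Burnside's lemma, the number of bracelets is
\[
\mathcal{B}_n=\frac{1}{2n}\sum_{d\mid n}\varphi(n/d)\,k^d
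+\frac{k^{\lfloor n/2\rfloor+1}+k^{\lceil n/2\rceil}}{4},
\]
where $\varphi$ is Euler's function. This number can be computed in $\tO(n)$ time.

The \emph{ranking} problem is, given any $v\in\Sigma^n$, to compute the number $\rank(v)$
of bracelets $y\in\Sigma^n$ with $y\leq v$.
(To count those with $y<v$, take the rank of the lexicographic predecessor of $v$.)
The \emph{unranking} problem is, given $1\leq r\leq\mathcal{B}_n$, to find the bracelet of rank $r$.
We work in the word RAM with words of $\Theta(\log(nk))$ bits.

For a non-empty string $w$ with $|w|\leq n$,
let $G_n(w)$ be the number of bracelets $y\in\Sigma^n$ with $w\prec y$. Then
\begin{equation}\label{eq:rankG}
\rank\bigl(w\,(k-1)^{n-|w|}\bigr)=\mathcal{B}_n-G_n(w),
\end{equation}
where $(k-1)^{j}$ denotes $j$ copies of the largest character.

\subsection{Properties of Prefix Palindromes}

Let $w$ be a string of length $m$ with $1\leq m\leq n$.
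A \emph{joint} of $w$ is a proper prefix of $w$ that is a palindrome; in particular, $\varepsilon$ is a joint.
Let $0=\ell_0<\cdots<\ell_q$ be the lengths of the joints, and let $\ell_{q+1}=m$.
The \emph{gap} of the joint $P=w[0..\ell_r)$ is the non-empty string $\gap(P)=w[\ell_r..\ell_{r+1})$.
Joints with the same gap form a \emph{group}.

\begin{lemma}[cf.~\cite{ABG95,Mat09}]\label{lem:groups}
There are $O(\log n)$ groups, and they can be computed in $\tO(n)$ time.
\end{lemma}

\begin{proof}
The borders of a palindrome are exactly its proper prefix palindromes.
Thus, for $r<q$, the number $d_r=\ell_{r+1}-\ell_r$ is the smallest period of $w[0..\ell_{r+1})$,
and so $d_0\leq\cdots\leq d_{q-1}$. Let $1\leq r<q$.
If $d_r=d_{r-1}$, then the two corresponding gaps are adjacent substrings of length $d_r$
in a string with period $d_r$, and hence they are equal.

If $d_r>d_{r-1}$, then $\ell_r<2d_r$.
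Indeed, otherwise the periodicity lemma~\cite{FW65} shows that $\gcd(d_{r-1},d_r)$
is a period of $w[0..\ell_r)$, and then also of $w[0..\ell_{r+1})$, contrary to the minimality of $d_r$.
Therefore $\ell_{r+1}>\frac32\ell_r$, which can happen only $O(\log n)$ times.

The joints are found by Manacher's algorithm~\cite{Man75},
which computes all maximal palindromes in linear time.
The gaps have total length $m$ and are grouped by sorting.
\end{proof}

\section{Algorithm for Ranking}\label{sec:rank}

This section is devoted to the following theorem.

\begin{theorem}\label{theo:rank}
The ranking problem reduces, in deterministic $\tO(n)$ time,
to $\mathrm{polylog}(nk)$ HD instances of size $n$.
Hence it can be solved in $\tO(H(n))$ time,
and in particular in deterministic $\tO(n^{3/2})$ time.
\end{theorem}

\subsection{Admissible Strings}

A non-empty string $w$ is \emph{admissible} if no substring $u$ of $w$ or of $\rev{w}$ satisfies $u\prec w$.
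Every bracelet is admissible, and so is every single character
and every non-empty prefix of an admissible string.

\begin{lemma}\label{lem:adm}
Let $u$ be a non-empty string and let $c\in\Sigma$.
\begin{enumerate}
\item[(i)] If $uc$ is admissible, then so is $uc'$ for every $c'>c$.
If $u$ is admissible, then so is $u\,(k-1)$.
\item[(ii)] Admissibility of a string of length at most $n$ can be tested in $\tO(n)$ time.
Given $v\in\Sigma^n$, the largest admissible $w\in\Sigma^n$ with $w\leq v$ can be found in $\tO(n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be admissible. The substrings of $uc$ and $\rev{(uc)}$ that remain to be checked
are the suffixes of $uc$ and the prefixes of $\rev{(uc)}$.
Hence $uc$ is admissible iff
\begin{enumerate}
\item[(a)] $c\geq u[b]$ for the length $b$ of every border of $u$, including $b=0$, and
\item[(b)] $\rev{(uc)}\prec uc$ does not hold.
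\end{enumerate}
Increasing $c$ preserves (a) and gives $c>u[0]$, which implies (b).
The character $k-1$ satisfies (a). It satisfies (b) as well,
since either $u[0]<k-1$ or $u=(k-1)^{|u|}$. This proves (i).

For (ii), the failure function of $v$~\cite{KMP77} gives in linear time,
for every prefix $u$ of $v$, the maximum of $u[b]$ over its border lengths $b$.
Condition (b) takes one LCE query on $v$ and $\rev{v}$ and $O(1)$ character comparisons.
We can therefore find all admissible prefixes of $v$,
and then test any string $v[0..i)\,c$ in $O(1)$ time.

The string $w$ exists because $0^n$ is admissible.
If $v$ is admissible then $w=v$. Otherwise, let $i$ be the first position where they differ.
By (i), $v[0..i)\,(v[i]-1)\,(k-1)^{n-i-1}$ is admissible, and by maximality it equals $w$.
Again by (i), $i$ is the largest position such that $v[i]>0$ and $v[0..i)\,(v[i]-1)$ is admissible.
\end{proof}

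Since bracelets are admissible, the strings in Lemma~\ref{lem:adm}\,(ii) satisfy $\rank(v)=\rank(w)$.
By~\eqref{eq:rankG}, it remains to compute $G_n(w)$.
For the rest of this section, we fix an admissible string $w$ of any length $m\leq n$.

\subsection{Decomposition into Joints and Links}

A bi-infinite string is \emph{good} if each of its substrings $u$ of length $m$
satisfies $w\prec u$ and $w\prec\rev{u}$.
We identify $y\in\Sigma^n$ with the bi-infinite string $\cdots yyy\cdots$.

\begin{observation}[Bracelets as orbits]\label{obs:orbits}
$G_n(w)$ is the number of orbits of the dihedral group of order $2n$ on the good strings with period $n$.
\end{observation}

For a string $g$, a \emph{$g$-block} is a string $g[0..i)\,c$ with $0\leq i<|g|$ and $c>g[i]$.
Thus $g\prec u$ iff $u$ begins with a $g$-block, and this $g$-block is unique.
We call a $w$-block simply a \emph{block}.

\begin{observation}[Blocks and joints]\label{obs:block}
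The blocks are exactly the strings $Py$ where $P$ is a joint and $y$ is a $\gap(P)$-block.
Here $P$ is the longest joint that is shorter than $Py$.
\end{observation}

\begin{lemma}\label{lem:blocks}
\hfill
\begin{enumerate}
\item[(i)] Every substring of $\rev{w}$ consists of zero or more blocks followed by a prefix of $w$.
\item[(ii)] Every non-empty suffix of a concatenation of blocks begins with a block.
In particular, it is not a prefix of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility, a substring of $w$ or $\rev{w}$ either is a prefix of $w$ or begins with a block.
Removing blocks repeatedly gives (i).
For (ii), it suffices to consider a suffix $uc$ of a single block $w[0..i)\,c$.
If $u$ does not begin with a block, then it is a prefix of $w$.
Since $u\,w[i]$ is a substring of $w$, admissibility gives $w[|u|]\leq w[i]<c$, and so $uc$ is a block.
\end{proof}

Let $x$ be a bi-infinite string.
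An integer $a$ is a \emph{forward cut} of $x$ if there is no $t<a$ such that $x[t..a)$ is a prefix of $w$.
An integer $b$ is a \emph{backward cut} if there is no $t>b$ such that $\rev{x[b..t)}$ is a prefix of $w$.

\begin{lemma}\label{lem:cuts}
A bi-infinite string $x$ is good iff it is both a concatenation of blocks
and a concatenation of reversed blocks.
The boundaries of any such concatenations are exactly the forward cuts and the backward cuts, respectively.
\end{lemma}

\begin{proof}
The string $x$ is good iff a block begins at every position and a reversed block ends at every position.
By symmetry we consider only blocks.

Suppose that a block $x[t..e(t))$ begins at every $t$.
By Lemma~\ref{lem:blocks}\,(ii), $t<t'<e(t)$ implies $e(t')\leq e(t)$.
Thus any two intervals $[t,e(t))$ are nested or disjoint.
Their lengths are at most $m$, so the maximal ones partition $\Z$.

Conversely, let $x$ be a concatenation of blocks.
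By Lemma~\ref{lem:blocks}\,(ii), a block begins at every position, and every boundary is a forward cut.
Any other integer is preceded by a non-empty proper prefix of a block, which is a prefix of $w$.
Hence it is not a forward cut.
\end{proof}

The two factorizations in Lemma~\ref{lem:cuts} need not have any boundary in common.
We now merge them into one.
For strings $g$ and $h$, a \emph{$(g,h)$-link} is a string that begins with a $g$-block
and ends with a reversed $h$-block, such that these two share at least one position.
A link is non-empty, and the reversal of a $(g,h)$-link is an $(h,g)$-link.

\begin{lemma}\label{lem:decomp}
A bi-infinite string $x$ is good iff it has a decomposition
\[
x=\cdots P_{-1}\,v_{-1}\,P_0\,v_0\,P_1\,v_1\cdots
\]
in which every $P_r$ is a joint and every $v_r$ is a $(\gap(P_r),\gap(P_{r+1}))$-link.
The decomposition is unique, up to a shift of the index $r$.
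\end{lemma}

\begin{proof}
In both directions we work with integers
\begin{equation}\label{eq:order}
a_r\leq b_r\leq f_r<e_r\leq a_{r+1}\qquad(r\in\Z)
\end{equation}
such that $P_r=x[a_r..b_r)$, $v_r=x[b_r..a_{r+1})$,
$x[a_r..e_r)$ is a block, and $x[f_r..b_{r+1})$ is a reversed block.
Call a pair $(a,b)$ with $a\leq b$ \emph{tight}
if $a$ is the only forward cut in $[a,b]$ and $b$ is the only backward cut in $[a,b]$.

\medskip
\noindent\textbf{A decomposable string is good.}
Given a decomposition, let $x[b_r..e_r)$ be the $\gap(P_r)$-block at the beginning of $v_r$,
and let $x[f_r..a_{r+1})$ be the reversed $\gap(P_{r+1})$-block at its end.
The definition of a link gives~\eqref{eq:order}.
By Observation~\ref{obs:block}, $x[a_r..e_r)$ is a block and $x[f_r..b_{r+1})$ is a reversed block.

Let $y=x[e_r..b_{r+1})$. It is a proper suffix of this reversed block,
so $\rev{y}$ is a proper prefix of $w$.
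By Lemma~\ref{lem:blocks}\,(i), $y$ consists of blocks followed by a prefix $P$ of $w$.
Since $\rev{P}$ is also a proper prefix of $w$, the string $P$ is a joint.
It is shorter than $x[f_r..b_{r+1})$, so $|P|\leq|P_{r+1}|$ by Observation~\ref{obs:block}.
On the other hand, $P_{r+1}$ is a suffix of $y$ and a prefix of $w$,
so $|P_{r+1}|\leq|P|$ by Lemma~\ref{lem:blocks}\,(ii).
Hence $P=P_{r+1}$, and $x[a_r..a_{r+1})$ is a concatenation of blocks of which the first is $x[a_r..e_r)$.
Symmetrically, $x[b_r..b_{r+1})$ is a concatenation of reversed blocks of which the last is $x[f_r..b_{r+1})$.
By Lemma~\ref{lem:cuts}, $x$ is good.

\medskip
\noindent\textbf{Uniqueness.}
By Lemma~\ref{lem:cuts} and the above, $a_r$ and $e_r$ are consecutive forward cuts,
and $f_{r-1}$ and $b_r$ are consecutive backward cuts.
As $f_{r-1}<a_r\leq b_r<e_r$, the pair $(a_r,b_r)$ is tight.
Now let $(a,b)$ be any tight pair. Then $b$ is the first backward cut with $b\geq a$.
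If $a$ is not one of the $a_r$, then $f_r<e_r\leq a<a_{r+1}$ for some $r$.
So $b=b_{r+1}$, and $[a,b]$ contains the second forward cut $a_{r+1}$, a contradiction.
Thus the pairs $(a_r,b_r)$ are exactly the tight pairs, which depend only on $x$.

\medskip
\noindent\textbf{A good string is decomposable.}
List the forward and backward cuts of $x$ in increasing order.
An integer that is a cut of both kinds is listed twice, first as a forward cut.
The tight pairs are the places where a forward cut is immediately followed by a backward cut.
By Lemma~\ref{lem:cuts}, they form a bi-infinite sequence $(a_r,b_r)$.
The part of the list from $b_r$ to $a_{r+1}$ consists of backward cuts followed by forward cuts.
Let $f_r$ be the last of the former and $e_r$ the first of the latter.
Our rule for ties gives $f_r<e_r$, so~\eqref{eq:order} holds.
By Lemma~\ref{lem:cuts}, $x[a_r..e_r)$ is a block and $x[f_r..b_{r+1})$ is a reversed block.

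The string $P_r=x[a_r..b_r)$ is a proper prefix of the block $x[a_r..e_r)$
and a proper suffix of the reversed block $x[f_{r-1}..b_r)$.
Thus both $P_r$ and $\rev{P_r}$ are proper prefixes of $w$, and $P_r$ is a joint.
For every $t>b_r$, the string $\rev{x[b_r..t)}$ is a non-empty suffix of a concatenation of blocks.
By Lemma~\ref{lem:blocks}\,(ii), $\rev{x[a_r..t)}$ begins with a block, so $x[a_r..t)$ is not a joint.
Hence $P_r$ is the longest joint shorter than $x[a_r..e_r)$,
and $x[b_r..e_r)$ is a $\gap(P_r)$-block by Observation~\ref{obs:block}.
Symmetrically, $x[f_r..a_{r+1})$ is a reversed $\gap(P_{r+1})$-block.
These two share the position $f_r$, so $v_r=x[b_r..a_{r+1})$ is a link as required.
\end{proof}

\subsection{Counting with One State for Each Group}

In Lemma~\ref{lem:decomp}, the links allowed next to a joint depend only on its group.
Let $\Gamma$ be the set of distinct gaps, so that $|\Gamma|=O(\log n)$ by Lemma~\ref{lem:groups}.
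For $g,h\in\Gamma$, define the polynomials
\[
J_g(z)=\sum_{\text{joints }P:\ \gap(P)=g}z^{|P|},\qquad
L_{g,h}(z)=\sum_{(g,h)\text{-links }v}z^{|v|},\qquad
E_g(z)=\sum_{\substack{(g,g)\text{-links }v\\ v=\rev{v}}}z^{|v|}.
\]
Let $L$ and $A$ be the $\Gamma\times\Gamma$ matrices with entries $L_{g,h}$ and $A_{g,h}=J_gL_{g,h}$.
Let $U$ be the vector with entries $U_g(z)=J_g(z)+E_g(z)J_g(z^2)$.
Since $A(0)=0$, we can define power series
\begin{align}
\sum_d t_dz^d&=\tr\bigl(zA'(z)\,(I-A(z))^{-1}\bigr),\label{eq:t}\\
\sum_d\rho_dz^d&=\sum_{g\in\Gamma}\bigl(2J_g(z)E_g(z)+J_g(z^2)E_g(z)^2\bigr)
+U(z)^{\mathsf T}L(z^2)\bigl(I-A(z^2)\bigr)^{-1}U(z),\label{eq:rho}
\end{align}
where $A'$ is the entrywise derivative.

\begin{lemma}\label{lem:count}
The number of good strings with period $d$ is $t_d$, and
\begin{equation}\label{eq:G}
G_n(w)=\frac{1}{2n}\sum_{d\mid n}\varphi(n/d)\,t_d+\frac{\rho_n}{4}.
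\end{equation}
\end{lemma}

\begin{proof}
By uniqueness, any shift or reflection that preserves a good string also preserves its decomposition.

\medskip
\noindent\textbf{Rotations.}
Let $x$ be good with period $d$, and choose the indices so that position $0$ lies in $P_0v_0$.
Then $x$ corresponds bijectively to a sequence $P_0v_0,\ldots,P_{s-1}v_{s-1}$ of total length $d$,
satisfying the conditions of Lemma~\ref{lem:decomp} with $P_s=P_0$,
together with a marked position in $P_0v_0$.
The generating function of these marked sequences is $\sum_{s\geq1}\tr(zA'A^{s-1})$, which is~\eqref{eq:t}.
Hence the $n$ rotations have $\sum_{d\mid n}\varphi(n/d)\,t_d$ fixed points in total.

\medskip
\noindent\textbf{Reflections.}
A \emph{chain} is an alternating sequence $F_0,\ldots,F_s$ of joints and links, with $s\geq1$, such that
\begin{itemize}
\item a link between joints $P$ and $P'$ is a $(\gap(P),\gap(P'))$-link, and
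\item a link at an end, next to a joint $P$, is a palindromic $(\gap(P),\gap(P))$-link.
\end{itemize}
Its \emph{weight} is $|F_0|+2(|F_1|+\cdots+|F_{s-1}|)+|F_s|$.
The sum over $\Gamma$ in~\eqref{eq:rho} counts the chains with one joint by weight.
The remaining term counts those with at least two joints:
$U$ accounts for an outermost joint, either alone or with an end link.
So $\rho_n$ is the number of chains of weight $n$.

Let the character $x[t]$ occupy the real interval $[t,t+1]$.
We count the pairs $(x,c)$ such that $c\in\{0,\frac12,\ldots,n-\frac12\}$
and $x$ is a good string with period $n$ that is symmetric about $c$.
Having period $n$ and being symmetric about $c$ is equivalent to being symmetric about both $c$ and $c+n/2$.
A reflection that preserves $x$ maps $P_r$ to $P_{r_0-r}$ for some integer $r_0$.
It therefore fixes exactly one element of the decomposition:
a joint if $r_0$ is even, and a palindromic link between two equal joints if $r_0$ is odd.
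The elements from the one centered at $c$ to the one centered at $c+n/2$ form a chain of weight $n$.

Conversely, take a chain of weight $n$ and any of the $n$ values of $c$ with $c-|F_0|/2\in\Z$.
Center $F_0$ at $c$, and reflect the chain repeatedly about the centers of its ends.
This gives a decomposition as in Lemma~\ref{lem:decomp}, and it inverts the previous construction.
Thus there are $n\rho_n$ pairs.
Each of the $n$ reflections of the dihedral group corresponds to two values of $c$,
so the reflections have $n\rho_n/2$ fixed points in total.
Burnside's lemma and Observation~\ref{obs:orbits} now give~\eqref{eq:G}.
\end{proof}

\begin{example}
Let $k=2$, $n=6$, and $w=\mathtt{001011}$.
The joints $\varepsilon$ and $\mathtt{0}$ have gap $\mathtt{0}$, and the joint $\mathtt{00}$ has gap $g=\mathtt{1011}$.
We have $J_{\mathtt 0}=1+z$, $J_g=z^2$, $L_{\mathtt0,\mathtt0}=E_{\mathtt0}=z$, and $L_{\mathtt0,g}=L_{g,\mathtt0}=z^2$.
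The $(g,g)$-links are $\mathtt{11}$ and $\mathtt{111}$, so $L_{g,g}=E_g=z^2+z^3$.
This gives $(t_1,t_2,t_3,t_6)=(1,3,4,24)$ and $\rho_6=12$, and so $G_6(w)=36/12+12/4=6$.
The six bracelets are $\mathtt{001111}$, $\mathtt{010101}$, $\mathtt{010111}$,
$\mathtt{011011}$, $\mathtt{011111}$, and $\mathtt{111111}$.
\end{example}

\begin{lemma}\label{lem:eval}
Let $|\Gamma|=O(\log n)$, and let $J_g$, $E_g$, and $L_{g,h}$ be any given integer polynomials
of degree $O(n)$ with $O(\log(nk))$-bit coefficients, such that $L(0)=0$.
Then the right-hand side of~\eqref{eq:G} can be evaluated in $\tO(n)$ time.
\end{lemma}

\begin{proof}
Let $Q=\det(I-A)$, so that $Q(0)=1$ and $(I-A)^{-1}=\operatorname{adj}(I-A)/Q$.
By the Leibniz formula, the coefficients of all minors of $I-A$ have $O(\log^2(nk))$ bits.
A determinant of order $|\Gamma|$ can be computed with $|\Gamma|^{O(1)}$ ring operations and no division~\cite{Ber84}.
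Working modulo $z^{n+1}$ and modulo a sufficiently large power of two with $O(\log^2(nk))$ bits,
we obtain $Q$ and $\operatorname{adj}(I-A)$ modulo $z^{n+1}$ in $\tO(n)$ time.
This writes~\eqref{eq:t} and~\eqref{eq:rho}, modulo $z^{n+1}$,
as fractions with denominators $Q(z)$ and $Q(z^2)$ and with $O(\log^2(nk))$-bit coefficients.
We apply Lemma~\ref{lem:coef} to obtain $\rho_n$ and $t_d$ for each $d\mid n$.
The total time is $\tO(n)$, because $\sum_{d\mid n}d=O(n\log n)$.
\end{proof}

\subsection{How to Count Links}

It remains to compute $L_{g,h}$ and $E_g$.

\begin{lemma}\label{lem:links}
For any strings $g$ and $h$,
\[
L_{g,h}(z)=\sum_{p=0}^{|g|-1}\sum_{j=0}^{|h|-1}
\Bigl(k-1-\max\{g[p],h[j]\}
+\bigl[\,g[p]>h[j]\,\bigr]\bigl[\,g[p+1..)\prec\rev{h[0..j)}\,\bigr]\Bigr)z^{p+j+1}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a $(g,h)$-link whose reversed $h$-block begins at position $p$ and has length $j+1$.
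The $g$-block of $v$ contains position $p$. Hence $p<|g|$, $j<|h|$, and
\[
v=g[0..p)\;c\;\rev{h[0..j)}\qquad\text{with } c>h[j],
\]
where $v$ determines $(p,j,c)$.
Conversely, a string of this form is a link iff $g\prec v$,
because a $g$-block at its beginning cannot end before position $p$.
Finally, $g\prec v$ holds iff either $c>g[p]$, or $c=g[p]$ and $g[p+1..)\prec\rev{h[0..j)}$.
These two cases give the two terms.
\end{proof}

\begin{lemma}\label{lem:computeL}
Let $|g|,|h|\leq n$. Then $E_g$ can be computed in $\tO(n)$ time,
and $L_{g,h}$ can be computed in $\tO(n)$ time plus $O(\log^2(nk))$ equality convolutions.
\end{lemma}

\begin{proof}
Let $v$ be a palindromic $(g,g)$-link whose $g$-block ends at position $i$, and let $p=|v|-1-i\leq i$.
If $p=i$, then $v=g[0..i)\,c\,\rev{g[0..i)}$ with $c>g[i]$.
If $p<i$, then $g[p]=v[p]=v[i]>g[i]$, the string $g[p+1..i)$ is a palindrome,
and $v=g[0..i)\,\rev{g[0..p+1)}$.
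Conversely, all these strings are palindromic $(g,g)$-links, of length $p+i+1$.
In the second case $g[p+1..i)$ is a possibly empty maximal palindrome of $g$.
Thus Manacher's algorithm lists the $O(n)$ relevant pairs $(p,i)$, and we obtain $E_g$.

For $L_{g,h}$, let $\$$ be a character larger than all others and let $\#$ be one smaller than all others.
Then $g[p+1..)\prec\rev{h[0..j)}$ iff $g[p+1..)\,\$$ is lexicographically smaller than $\rev{h[0..j)}\#$.
So sorting the suffixes of $g\,\$\,\rev{h}\#$ gives integers $\sigma_p,\tau_j=O(n)$
such that this condition reads $\tau_j>\sigma_p$.

For non-negative integers $a$ and $b$, considering the highest bit at which they differ gives
\[
[a>b]=\sum_{r\geq0}\bigl[\,\lfloor a/2^r\rfloor\text{ is odd}\,\bigr]
\bigl[\,\lfloor a/2^r\rfloor=\lfloor b/2^r\rfloor+1\,\bigr].
\]
We apply this to both factors of $[\,g[p]>h[j]\,][\,\tau_j>\sigma_p\,]$.
Each of the $O(\log k\log n)$ resulting terms tests whether a pair of integers depending on $p$
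equals a pair depending on $j$, with some values of $p$ and $j$ excluded.
Its sums over $p+j=s$, for all $s$, are one equality convolution.

Next, $\max\{g[p],h[j]\}=h[j]+(g[p]-h[j])\,[\,g[p]>h[j]\,]$.
The sums of $k-1-h[j]$ over $p+j=s$ are obtained from prefix sums.
In the remaining product we expand the indicator as above, and write the weights $g[p]$ and $h[j]$ in binary.
Each bit of a weight only excludes some entries, so $O(\log^2k)$ equality convolutions suffice.
\end{proof}

We can now prove Theorem~\ref{theo:rank}.

\begin{proof}
We replace the query by an admissible string $w$ (Lemma~\ref{lem:adm})
and compute $\Gamma$ and all $J_g$ (Lemma~\ref{lem:groups}).
We then compute all $E_g$ and the $O(\log^2n)$ polynomials $L_{g,h}$ (Lemma~\ref{lem:computeL}).
By Lemma~\ref{lem:links}, their degrees are less than $2n$ and their coefficients are at most $nk$.
Lemmas~\ref{lem:count} and~\ref{lem:eval} give $G_n(w)$, and~\eqref{eq:rankG} gives the rank.
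\end{proof}

\section{Algorithm for Unranking}

Binary search with Theorem~\ref{theo:rank} solves unranking in $\tO(nH(n))$ time.
We do better by updating the polynomials $L_{g,h}$ instead of recomputing them.

\begin{theorem}\label{theo:unrank}
The unranking problem can be solved in deterministic $\tO(n^2)$ time.
\end{theorem}

\begin{lemma}\label{lem:update}
Let $|u|<n$ and $c\in\Sigma$. Given $L_{g,h}$ for all gaps $g,h$ of $u$,
we can compute $L_{g,h}$ for all gaps $g,h$ of $uc$ in $\tO(n)$ time.
Here the empty string has no gaps.
\end{lemma}

\begin{proof}
If $u$ is a palindrome, then it becomes a new joint with gap $c$.
Otherwise, $c$ is appended to the gap of the longest joint.
All other gaps stay the same.
So there is at most one new gap, and it has the form $gc$, where $g$ is empty or a gap of $u$.
Note that $L_{h,\varepsilon}=0$ and $L_{g,h}=L_{h,g}$.

By Lemma~\ref{lem:links}, for any string $h$
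the difference $L_{h,gc}-L_{h,g}$ consists of the $|h|$ terms with $j=|g|$.
After $\tO(n)$-time preprocessing, each term takes one LCE query.
We use this to compute $L_{h,gc}$ for each of the $O(\log n)$ gaps $h$ of $u$.
We then know $L_{gc,g}=L_{g,gc}$, and one more application, with $h=gc$, gives $L_{gc,gc}$.
\end{proof}

Theorem~\ref{theo:unrank} follows by fixing one character at a time.

\begin{proof}
Let $y$ be the bracelet of rank $r$.
Suppose that we know $u=y[0..i)$ and the polynomials $L_{g,h}$ for its gaps.
The non-empty prefixes of $y$ are admissible.
Hence, by~\eqref{eq:rankG}, $y[i]$ is the smallest $c$
such that $uc$ is admissible and $\mathcal{B}_n-G_n(uc)\geq r$.
This condition is monotone in $c$ by Lemma~\ref{lem:adm}\,(i).

We test it in $\tO(n)$ time as follows.
We check admissibility by Lemma~\ref{lem:adm}\,(ii), update $L$ by Lemma~\ref{lem:update},
recompute all $J_g$ and $E_g$ by Lemmas~\ref{lem:groups} and~\ref{lem:computeL},
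and obtain $G_n(uc)$ by Lemmas~\ref{lem:count} and~\ref{lem:eval}.
Binary search uses $O(\log k)$ tests for each of the $n$ positions.
\end{proof}

\section{Hardness of Ranking}

We now show that the use of Hamming distances in Section~\ref{sec:rank} cannot be avoided.
Throughout this section $k=2$.

\begin{theorem}\label{theo:hard}
The HD problem of size $n$ reduces, in deterministic $\tO(n)$ time,
to four instances of the ranking problem for binary strings of length $O(n\log n\log\log n)$.
\end{theorem}

We first show that one rank reveals the number $L_{g,g}(1/2)$, for an almost arbitrary string $g$.
We then choose $g$ so that the digits of this number count comparisons between the pattern and the text.

\subsection{Evaluating the Link Polynomial by One Rank}

\begin{lemma}\label{lem:oracle}
Let $g$ be a binary string of length $M$ that begins with $\mathtt1$ and contains $\mathtt0$.
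Then $L_{g,g}(1/2)$ can be computed in $\tO(M)$ time from the rank of one binary string of length $12M+5$.
\end{lemma}

\begin{proof}
Let $a=4M+2$, $N=12M+5$, and $w=\mathtt0^ag$. Note that $N$ is odd and $N<3a$.
The string $\mathtt0^a$ occurs in $w$ only as a prefix, and in $\rev{w}$ only as a suffix.
Any $u\prec w$ has $\mathtt0^a$ as a proper prefix, so $w$ is admissible.
Its joints are $\mathtt0^\ell$ for $0\leq\ell\leq a$, with gap $\mathtt0$ if $\ell<a$ and gap $g$ if $\ell=a$.
The only $(\mathtt0,\mathtt0)$-link is $\mathtt1$.
The $(g,\mathtt0)$-links are the $g$-blocks, and the $(\mathtt0,g)$-links are their reversals.
Every $(g,g)$-link is shorter than $2M$.

By~\eqref{eq:rankG}, one rank gives $G_N(w)$.
Let $G^*$ be the value of~\eqref{eq:G} for length $N$ when $L_{g,g}$ is replaced by $0$
and all other polynomials, including $E_g$, are unchanged.
By Lemmas~\ref{lem:eval} and~\ref{lem:computeL}, we can compute $G^*$ in $\tO(M)$ time.
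In the proof of Lemma~\ref{lem:count}, this replacement removes exactly
the periodic strings that have a $(g,g)$-link,
and the chains that have a $(g,g)$-link which is not at an end.
We count these objects.

In such a chain the link has two neighbors $\mathtt0^a$.
If one of them is not at an end, the weight is at least $3a>N$.
Otherwise the chain has three elements, and its weight is even. So $\rho_N$ is unchanged.
A proper divisor $d$ of $N$ satisfies $d\leq N/3<a$,
so a period of length $d$ contains no joint $\mathtt0^a$, and $t_d$ is unchanged as well.

Now consider a good string with period $N$ that has a $(g,g)$-link $v$.
A period contains at most two joints $\mathtt0^a$, since $N<3a$.
It contains at least two, since $a+|v|<N$.
Thus a period reads $\mathtt0^a\,v\,\mathtt0^a\,y$, where $|y|=4M+1-|v|$ and so $2M<|y|<a$.
The string $y$ is too long to be a $(g,g)$-link.
It therefore consists of a $g$-block, a sequence
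$\mathtt0^{i_1}\mathtt1\,\mathtt0^{i_2}\mathtt1\cdots\mathtt1\,\mathtt0^{i_s}$
with $s\geq1$ and $0\leq i_1,\ldots,i_s<a$, and a reversed $g$-block.
As $|y|<a$, the middle part is an arbitrary binary string.
Hence there are $2^{|y|}\Phi^2$ choices for $y$, where
\[
\Phi=\sum_{i:\ g[i]=\mathtt0}2^{-(i+1)}>0.
\]
Each pair $(v,y)$ gives $N$ strings, one for each position modulo $N$ of the unique $(g,g)$-link of a period.
Therefore
\[
G_N(w)-G^*=\frac1{2N}\cdot N\sum_v2^{4M+1-|v|}\,\Phi^2=2^{4M}\,\Phi^2\,L_{g,g}(1/2).
\]
Solving for $L_{g,g}(1/2)$ takes $O(1)$ exact operations on $O(M)$-bit numbers.
\end{proof}

\subsection{Encoding the Pattern and the Text}

Let $\alpha$ and $\beta$ be the pattern and the text of an HD instance of size $n$. We set
\[
\nu=\lceil\log_24n\rceil,\quad\kappa=\nu+8,\quad\mu=\lceil\log_2\kappa\rceil,\quad
\lambda=2\mu+9,\quad\Delta=\kappa\lambda.
\]
Let $\langle c\rangle$ be the $\nu$-bit representation of a character $c$, most significant bit first.
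The \emph{cell} with $\mu$-bit \emph{address} $s_1\cdots s_\mu$ and \emph{data bit} $d$ is the string
\[
\mathtt{1110110}\;s_1\mathtt0\;s_2\mathtt0\cdots s_\mu\mathtt0\;d\,\mathtt0
\]
of length $\lambda$.
For a binary string $D$ of length $\kappa$, the \emph{frame} $\mathcal F(D)$ is the concatenation
of the cells with addresses $0,\ldots,\kappa-1$ and data bits $D[0],\ldots,D[\kappa-1]$.
Its length is $\Delta$. For $e\in\{\mathtt0,\mathtt1\}$, define the concatenations
\[
X_e=\prod_{i=0}^{|\alpha|-1}\mathcal F\bigl(e\,\mathtt0^6\,\langle\alpha[i]\rangle\,\mathtt0\bigr),\qquad
Y=\prod_{j=0}^{|\beta|-1}\mathcal F\bigl(\mathtt0\,\mathtt0^6\,\langle\beta[j]\rangle\,\mathtt1\bigr),\qquad
g_e=X_e\rev{Y}.
\]
The length of $g_e$ is $M=(|\alpha|+|\beta|)\Delta=O(n\log n\log\log n)$.
Since $\Delta\geq9(\nu+8)$, we have $M\leq2^\nu\Delta<2^\Delta$.

In a concatenation of cells, $\mathtt{111}$ occurs only at the beginning of a cell,
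and $\mathtt{110111}$ does not occur at all.
A substring of length $2\lambda$ contains a whole cell,
and hence it contains $\mathtt{111011}$ and an address. This gives the following.

\begin{observation}[Direction and phase]\label{obs:phase}
A substring of $X_e$ or $Y$ of length at least $2\lambda$ occurs neither in $\rev{X_e}$ nor in $\rev{Y}$.
All its occurrences in $X_e$ and $Y$ begin at the same position modulo $\Delta$.
\end{observation}

For $\delta\in\Z$, let $C_e(\delta)$ be the number of positions $p$ such that,
for some string $u$ with $|u|\geq6\lambda$,
the string $\mathtt1u\mathtt0$ occurs in $X_e$ at $p$
and the string $\mathtt0u\mathtt1$ occurs in $Y$ at $p+\delta\Delta$.

\begin{lemma}\label{lem:digits}
Given $L_{g_e,g_e}(1/2)$, all numbers $C_e(\delta)$ can be computed in $\tO(n)$ time.
\end{lemma}

\begin{proof}
Write $g=g_e$. Call $(p,j)$ a \emph{critical pair with string $u$}
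if $g[p..)$ begins with $\mathtt1u\mathtt0$ and $g[0..j+1)$ ends with $\mathtt1\rev{u}\mathtt0$.
The pair determines $u$, as the longest common prefix of $g[p+1..)$ and $\rev{g[0..j)}$.
For $k=2$, Lemma~\ref{lem:links} reads
\[
L_{g,g}(z)=\sum_{g[p]=g[j]=\mathtt0}z^{p+j+1}+\sum_{\text{critical }(p,j)}z^{p+j+1}.
\]
The first sum takes one polynomial multiplication.
So does the contribution of the critical pairs with any fixed string $u$,
once the occurrences of $\mathtt1u\mathtt0$ and $\mathtt1\rev{u}\mathtt0$ are listed.
Call a critical pair \emph{long} if $|u|\geq6\lambda$, and let $W(z)$ be the contribution of the long pairs.
There are fewer than $2^{6\lambda}=\mathrm{polylog}(n)$ shorter strings $u$.
Hence we obtain $W(1/2)$ by subtraction in $\tO(n)$ time. We claim that
\begin{equation}\label{eq:W}
W(z)=\sum_{\delta\in\Z}2\,C_e(\delta)\,z^{M-\delta\Delta}.
\end{equation}
Every coefficient of $W$ is at most $M<2^\Delta$.
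So the claim shows that the numbers $2C_e(\delta)$ are the digits of $2^MW(1/2)$ in base $2^\Delta$,
which proves the lemma.

\medskip
\noindent\textbf{Proof of~\eqref{eq:W}.}
Let $(p,j)$ be a long pair with string $u$, so that $g[p+t]=g[j-t]$ for $1\leq t\leq|u|$.
As $t$ grows, each of $p+t$ and $j-t$ crosses the boundary between $X_e$ and $\rev{Y}$ at most once.
So there is an interval of $2\lambda$ values of $t$ on which neither crosses it.
By Observation~\ref{obs:phase}, on this interval one of the two positions lies in $X_e$ and the other in $\rev{Y}$.

Suppose that $p+t$ lies in $X_e$. Then $g[j-t]=Y[M-1-j+t]$ on the interval,
and Observation~\ref{obs:phase} gives $M-1-j=p+\delta\Delta$ for an integer $\delta$.
That is, $p+j+1=M-\delta\Delta$, and frames of $X_e$ are compared with frames of $Y$.
Any two such frames differ at their second-to-last position.
The interval contains a position that is not the last of its frame,
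so the match ends within that frame.
Thus the whole occurrence of $\mathtt1u\mathtt0$ lies in $X_e$,
and the whole occurrence of $\mathtt1\rev{u}\mathtt0$ lies in $\rev{Y}$.
The latter is an occurrence of $\mathtt0u\mathtt1$ in $Y$ at $p+\delta\Delta$.
Conversely, every position counted by $C_e(\delta)$ gives such a pair.

The involution $(p,j)\mapsto(j-|u|-1,\ p+|u|+1)$ on long pairs
exchanges the two occurrences and preserves $p+j$.
It maps the pairs just counted bijectively onto those for which $p+t$ lies in $\rev{Y}$.
The two classes are disjoint, since the occurrence beginning at $p$
lies in $X_e$ for the first and in $\rev{Y}$ for the second.
This gives~\eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:diff}
For $0\leq\delta\leq|\beta|-|\alpha|$, we have
$C_{\mathtt1}(\delta)-C_{\mathtt0}(\delta)=|\{i:\alpha[i]\leq\beta[i+\delta]\}|$.
\end{lemma}

\begin{proof}
Compare $X_e[p]$ with $Y[p+\delta\Delta]$ for all $p$.
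Call a mismatch \emph{positive} if $X_e[p]=\mathtt1$, and \emph{negative} otherwise.
Then $C_e(\delta)$ counts the positive mismatches for which the next mismatch is negative
and is preceded by at least $6\lambda$ matches.

The last mismatch of every frame is negative.
Changing $e$ from $\mathtt0$ to $\mathtt1$ adds one positive mismatch, in the first cell, to every frame.
The mismatch before it, if any, is negative, so the contributions of all old mismatches are unchanged.
The new mismatch in frame $i$ is followed by at least $7\lambda-1$ matches.
If $\alpha[i]=\beta[i+\delta]$, then the next mismatch is in the last cell and is negative.
Otherwise it is at the highest bit where these characters differ,
and it is negative iff $\alpha[i]<\beta[i+\delta]$.
\end{proof}

We are now in a position to prove Theorem~\ref{theo:hard}.

\begin{proof}
We apply Lemma~\ref{lem:oracle} to $g_{\mathtt0}$ and $g_{\mathtt1}$.
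By Lemmas~\ref{lem:digits} and~\ref{lem:diff}, these two ranks give
$|\{i:\alpha[i]\leq\beta[i+\delta]\}|$ for every $\delta$.
After replacing every character $c$ by $4n-1-c$,
two more ranks give $|\{i:\alpha[i]\geq\beta[i+\delta]\}|$.
The Hamming distance at $\delta$ is $2|\alpha|$ minus the sum of these two numbers.
\end{proof}

Theorems~\ref{theo:rank} and~\ref{theo:hard} together give the equivalence.

\begin{corollary}
For every $\theta\geq1$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] Binary bracelets can be ranked in $\tO(n^\theta)$ time.
\item[(ii)] Bracelets over every alphabet can be ranked in $\tO(n^\theta)$ time.
\item[(iii)] The HD problem can be solved in $\tO(n^\theta)$ time.
\end{enumerate}
\end{corollary}

\section{Conclusions and Future Work}

We showed that ranking bracelets has the same complexity as computing text-to-pattern Hamming distances,
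up to polylogarithmic factors.
This lowers the time for ranking from $O(k^2n^4)$ to $\tO(n^{3/2})$.
It also shows that the near-linear bound known for necklaces extends to bracelets
if and only if the HD problem has a near-linear algorithm.
For unranking, we obtained $\tO(n^2)$ time.

We leave the following questions open.
\begin{itemize}
\item[(1)] Can bracelets be unranked in $\tO(H(n))$ time?
Our hardness result applies only to ranking, so we do not claim that the bound for unranking is tight.
\item[(2)] Does the decomposition into joints and links give fast ranking
for bracelets in which the number of occurrences of each character is prescribed?
\item[(3)] Is there a similar decomposition when reversal is combined with a permutation of the alphabet,
as for circular double-stranded DNA?
\end{itemize}

\end{document}
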